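\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{\dagger}

\begin{document}

\title{Tapered waveguide source of exactly pure heralded single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photons heralded without filtering are pure only if the pair source emits into one signal mode and one idler mode. Existing waveguide designs arrange this to first order in the nonlinearity, and lose purity at the brightness that multiplexing calls for. We show theoretically that this impurity can be removed entirely. Two flat-top pump pulses colliding in a finite waveguide whose nonlinearity follows a secant profile excite exactly one pair of modes. The result holds to all orders in the standard coupled-mode model, including time ordering and self- and cross-phase modulation, and the taper can be designed for any gain. A taper of contrast $\sqrt2$ gives unit purity at a single-pair probability of $25\%$, the largest possible for a pure source. At the same vacuum probability, every single-pass design with a factorable first-order amplitude has purity below $0.991$. We also prove that neither a single pump nor a shallower taper can give exact purity, and we bound the effect of fabrication errors.
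\end{abstract}

\section{Introduction}
Photonic quantum computers and networks depend on interference between photons from separate sources, so any impurity in those photons appears as an error. Many such photons are heralded from pairs created by spontaneous four-wave mixing (SFWM) or parametric down-conversion. Three metrics describe a heralded source: the purity $P$, the preparation efficiency $\eta_P$ with which a herald is accompanied by its partner, and the probability $p_1$ of emitting exactly one pair per pulse. A source with one pair of modes can reach $p_1=1/4$, which is its best operating point for multiplexing with number-resolving detectors~\cite{Christ2012}.

The established way to avoid filters is to make the first-order two-photon amplitude factorable~\cite{Grice2001}. Spring \textit{et al.} applied it to SFWM in a birefringent silica chip, and obtained $P=0.86$ with $\eta_P=80\%$~\cite{Spring2013}. They traced the remaining impurity mainly to the abrupt ends of the guide. Later chips reached purities of $0.97$~\cite{Spring2017}, $0.99$~\cite{Paesani2020} and $0.995$~\cite{Psi2025}. In theory, the first-order purity can be brought close to one by apodizing the nonlinearity~\cite{Graffitti2018}, by engineering a resonator~\cite{Vernon2017}, or by letting two pump pulses walk through each other~\cite{Fang2013,Christensen2016}.

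First-order theory does not hold near $p_1=1/4$. Time ordering~\cite{Christ2013,Quesada2015} and self- and cross-phase modulation~\cite{Bell2015} then restore correlations between the photons. Their effect on the mode structure is still being studied, numerically and experimentally~\cite{Kumar2026,Luo2026}. The best remedy we know of divides the gain among several stages, as proposed for frequency conversion~\cite{Reddy2015} and in the double-pass squeezer of Houde and Quesada~\cite{Houde2023,Houde2024}. As we show below, the double pass reduces the time-ordering impurity but does not remove it.

Here we give a single-pass source of finite length with $P=1$ exactly. It uses the pump collision of Christensen, McKinstrie and Rottwitt~\cite{Christensen2016}, which is the closest earlier design. We add a taper that makes the first-order amplitude deliberately non-factorable, in such a way that the higher orders cancel its correlations. The analysis draws on inverse scattering for the two-dimensional Dirac system, where uniqueness and the potentials with rank-one scattering data are classical~\cite{Nizhnik1991,Kaup1981,Fokas1990}. We prove the facts we need from that theory directly. Our contribution is to show that one such potential is produced by two pulses and a static waveguide, Kerr phases included, and that this design has the least possible contrast. To our knowledge it is the first traveling-wave source shown to be exactly single-mode at finite gain. The work is analytical, and we report no measurement or simulation.

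\section{Source overview}
Two classical pumps $E_1,E_2$ and the signal and idler fields $\hat a,\hat b$ travel through a guide occupying $0<z<L$. The signal serves as the herald. We use the standard coupled-mode equations~\cite{Christensen2016,Bell2015,Quesada2020}
\begin{equation}
\begin{aligned}
(\partial_z+k_j'\partial_t)E_j&=i\Phi_jE_j\qquad (j=1,2),\\
(\partial_z+k_s'\partial_t)\hat a&=i\Phi_s\hat a+i\gamma(z)\,e^{i\int_0^z\Delta k\,dz'}E_1E_2\,\hat b^\dg,\\
(\partial_z+k_i'\partial_t)\hat b&=i\Phi_i\hat b+i\gamma(z)\,e^{i\int_0^z\Delta k\,dz'}E_1E_2\,\hat a^\dg .
\end{aligned}
\label{eq:model}
\end{equation}
Here the $k_j'$ are constant inverse group velocities, $\gamma$ is the SFWM coefficient, and $\Delta k(z)=k_1+k_2-k_s-k_i$. The terms $\Phi_j=\gamma_{j1}(z)|E_1|^2+\gamma_{j2}(z)|E_2|^2$ describe self- and cross-phase modulation, with arbitrary real coefficients. The quantum fields start in vacuum and have commutators $\delta(t-t')$. We assume a walk-off $w=k_s'-k_i'>0$ and define $\tau=wL/2$. The model omits pump depletion, Raman scattering, nonlinear absorption and dispersion within each band. Every use of ``exact'' in this paper refers to Eq.~\ref{eq:model}. Linear loss is added in Section~\ref{sec:tol}.

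In our source each pump moves with one photon, so that $k_1'=k_s'$ and $k_2'=k_i'$. The pumps are flat-top pulses of powers $W_1$ and $W_2$. Pump 1 enters during $-\tau<t<0$ and pump 2 during $0<t<\tau$, so the second passes completely through the first within the guide. For a chosen angle $0<\theta<\pi/2$, the guide is tapered according to
\begin{equation}
\gamma(z)\sqrt{W_1W_2}=\frac{2\theta}{L}\sec\!\Big[\theta\Big(\frac{2z}{L}-1\Big)\Big],\qquad
\Delta k(z)=\sum_{l=1,2}\big(\gamma_{sl}+\gamma_{il}-\gamma_{1l}-\gamma_{2l}\big)W_l .
\label{eq:design}
\end{equation}
Our main result, derived in Section~\ref{sec:pure}, is that the output is exactly
\begin{equation}
|\Psi\rangle=\cos\theta\sum_{n=0}^\infty\sin^n\!\theta\;|n\rangle_s|n\rangle_i
\label{eq:main}
\end{equation}
in one signal mode and one idler mode, with all other modes empty.

Birefringence can supply the velocity matching, using cross-polarized pumps as in Ref.~\cite{Christensen2016}. Let one polarization have a parabolic dispersion relation $k_V(\omega)$ of curvature $k''$, and let the other have $k_H=k_V+k_0+\Delta n\,\omega/c$. Put pump 1 and the idler in $H$, and pump 2 and the signal in $V$, with $\omega_s=\omega_1+\Omega$ and $\omega_i=\omega_2-\Omega$. Substitution gives
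\begin{equation}
k_1'-k_s'=k_i'-k_2'=\frac{\Delta k}{\omega_1-\omega_i}=\frac{\Delta n}{c}-k''\Omega .
\label{eq:match}
\end{equation}
Phasematching at $\Omega=\Delta n/(ck'')$ therefore matches both velocities, with $w=k''(\omega_1-\omega_i)$. The mismatch of order $1/L$ required by Eq.~\ref{eq:design} can be set by a slight variation of $\Delta n$. The accompanying velocity error causes a fractional pulse slip of order $k''L/\tau^2$, the dispersion parameter that Eq.~\ref{eq:model} already neglects.

As an illustration, take equal pump frequencies, a group birefringence $\Delta n=10^{-2}$, $k''=0.2$~ps$^2$/m and $L=10$~cm. Then $\tau=1.7$~ps, $\Omega/2\pi=27$~THz and $k''L/\tau^2=0.007$. This birefringence is far larger than the $10^{-4}$ of Ref.~\cite{Spring2013}, so the design points to high-confinement guides or long fibers.

\section{Pair emission and heralding at arbitrary gain}
We first solve Eq.~\ref{eq:model} for arbitrary pumps and profiles. Introduce the coordinates
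\begin{equation}
x=(t-k_i'z)/\tau,\qquad y=(k_s'z-t)/\tau,\qquad x+y=2z/L .
\end{equation}
The signal moves toward larger $x$ at fixed $y$, and the idler toward larger $y$ at fixed $x$. Let $\varphi_j$ be the integral of $\Phi_j$ along the path of field $j$, starting at $z=0$. The fields $a=\sqrt\tau e^{-i\varphi_s}\hat a$ and $b=\sqrt\tau e^{-i\varphi_i}\hat b$ obey
\begin{equation}
\partial_xa=q\,b^\dg,\qquad \partial_yb^\dg=q^*a,\qquad
q(x,y)=\frac{iL}{2}\gamma E_1E_2\,e^{i\int_0^z\Delta k\,dz'-i\varphi_s-i\varphi_i},
\label{eq:dirac}
\end{equation}
with $q=0$ outside the guide. The phases removed from $a$ and $b$ act on each output separately and do not affect purity. We write $q_x$ for the function $y\mapsto q(x,y)$, and assume that $u=\|q\|_2^2=\iint|q|^2dx\,dy$ is finite and nonzero.

Integrating the second equation backward from the output gives $b^\dg(x,y)=b^\dg_{\rm out}(x)-\int_y^\infty q^*a\,dy'$. The first equation then becomes
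\begin{equation}
\partial_xa=-M_xa+q_x\,b^\dg_{\rm out}(x),\qquad
(M_xv)(y)=q(x,y)\int_y^\infty q^*(x,y')v(y')\,dy' .
\label{eq:M}
\end{equation}
Let $T_x$ be the operator that propagates solutions of $\partial_xv=-M_xv$ from $x$ to $+\infty$, so that $\partial_xT_x=T_xM_x$. Since $\|M_x\|\le\|q_x\|^2$ is integrable, $T_x$ exists and $\|T_x^{-1}\|\le e^u$. Since $M_x+M_x^\dg=q_xq_x^\dg\ge0$, forward propagation never increases the norm. Solving Eq.~\ref{eq:M} gives
\begin{equation}
a_{\rm out}=T_{-\infty}a_{\rm in}+\int K_x\,b^\dg_{\rm out}(x)\,dx,\qquad K_x=T_xq_x .
\label{eq:K}
\end{equation}
We regard $K(y,x)=K_x(y)$ as the kernel of an operator $K$ with singular values $\lambda_m$.

Two consequences will be needed. First, $R_x=T_xT_x^\dg$ satisfies $\partial_xR_x=K_xK_x^\dg$ and $R_\infty=1$. Hence $R_{-\infty}=1-KK^\dg$ and $\partial_x\ln\det R_x=K_x^\dg R_x^{-1}K_x=\|q_x\|^2$. It follows that every $\lambda_m<1$ and
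\begin{equation}
\prod_m(1-\lambda_m^2)=e^{-u}.
\label{eq:det}
\end{equation}
Second, for two couplings $q$ and $\tilde q$, Duhamel's formula and the contraction property give
\begin{equation}
\|\tilde T_x-T_x\|\le\int_x^\infty\|\tilde M_{x'}-M_{x'}\|\,dx'
\le\int_x^\infty\big(\|\tilde q_{x'}\|+\|q_{x'}\|\big)\|\tilde q_{x'}-q_{x'}\|\,dx' .
\label{eq:duhamel}
\end{equation}

The state contains equal numbers of signal and idler photons, and it is annihilated by $a_{\rm in}$. Equation~\ref{eq:K} therefore fixes its $(n+1)$-pair component in terms of its $n$-pair component. The normalized solution of this recursion is
\begin{equation}
|\Psi\rangle=e^{-u/2}\exp\!\Big[\iint K(y,x)\,a^\dg_{\rm out}(y)\,b^\dg_{\rm out}(x)\,dx\,dy\Big]|0\rangle .
\label{eq:state}
\end{equation}
Thus $K$ is the two-photon amplitude to all orders, $q$ is its first-order approximation, and $e^{-u}$ is the vacuum probability. For an ideal herald detector that resolves photon number but not modes,
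\begin{equation}
p_1=e^{-u}\sum_m\lambda_m^2,\qquad P=\frac{\sum_m\lambda_m^4}{\big(\sum_m\lambda_m^2\big)^2}.
\end{equation}
The autocorrelation measure $g^{(2)}_{ss}(0)-1$ used in Ref.~\cite{Spring2013} is the same ratio with $\lambda_m^2$ replaced by $\lambda_m^2/(1-\lambda_m^2)$. Both equal one precisely when $K$ has rank one. In that case $p_1=\lambda_1^2(1-\lambda_1^2)\le1/4$, which is the limit of Ref.~\cite{Christ2012}.

\section{Reaching unit heralded purity}
\label{sec:pure}
We begin with what the established strategy gives when it is carried out perfectly, so that $q=\alpha(x)\beta(y)$. This is the target of both Gaussian apodization and pump collisions in a uniform guide. Take the normalized cumulative integrals of $|\alpha|^2$ and $|\beta|^2$ as new coordinates, and divide $a$ by $\beta/\|\beta\|$ and $b$ by $\alpha/\|\alpha\|$. This unitary relabeling turns $q$ into the constant $\kappa=\sqrt u$ on the unit square. All such designs therefore have the same $\lambda_m$.

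For this coupling, the power series of the Bessel function shows that $\kappa J_0\big(2\kappa\sqrt{(x-x_0)(1-y)}\big)$ solves $\partial_xv=-M_xv$ and equals $q_{x_0}$ at $x=x_0$. Hence
\begin{equation}
K=\kappa J_0\big(2\kappa\sqrt{(1-x)(1-y)}\big),\qquad
s_1\equiv\sum_m\lambda_m^2=\sum_{n\ge0}\frac{(-1)^n(2n)!}{(n!)^4(n+1)^2}\,u^{n+1}.
\label{eq:bessel}
\end{equation}
Such kernels are familiar from pump collisions in frequency conversion~\cite{McKinstrie2012}. With $s_2=\sum_{m<n}\lambda_m^2\lambda_n^2$, Eq.~\ref{eq:det} and Bonferroni's inequality give $e^{-u}\le1-s_1+s_2$. Therefore
\begin{equation}
1-P=\frac{2s_2}{s_1^2}\ge\frac{2(s_1-1+e^{-u})}{s_1^2}.
\end{equation}
At vacuum probability $1/2$ we have $u=\ln2$, and the sixth and seventh partial sums of the alternating series give $0.501133<s_1<0.501137$. Every single-pass factorable design then has $p_1\simeq0.25$ and $P<0.991$.

A second pass does not remove this error. The third-order term in Eq.~\ref{eq:bessel}, $-\kappa^3(1-x)(1-y)$, describes the creation of pairs at $(x',y)$ and $(x,y')$, followed by the annihilation of a pair at $(x',y')$. In an identical second pass with reversed walk-off, the amplitude already present for the first pair is $2\kappa$ if $y'<y$ and $\kappa$ otherwise, and likewise for the second pair. Integrating over $(x',y')$ adds $-\kappa^3(1+x)(1+y)$, so that $K=2\kappa-2\kappa^3(1+xy)+O(\kappa^5)$. The part orthogonal to constants in both variables has norm $\kappa^3/6$. To leading order this ideal double pass has $1-P=p_1^2/1152$, compared with $p_1^2/72$ for one pass.

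We instead require that $K$ itself be factorable. For nonzero functions $f,h$ with $\|f\|\|h\|<1$, we claim that $K(y,x)=f(x)h(y)$ \emph{if and only if}
\begin{equation}
q(x,y)=\frac{f(x)h(y)}{1-F(x)G(y)},\qquad F(x)=\int_x^\infty|f|^2dx',\quad G(y)=\int_y^\infty|h|^2dy' .
\label{eq:rankone}
\end{equation}
These are the rank-one potentials of Refs.~\cite{Nizhnik1991,Kaup1981,Fokas1990}. Where smooth and nonzero, they solve Liouville's equation $\partial_x\partial_y\ln|q|=|q|^2$.

To prove sufficiency, set $v_x(y)=h(y)/[1-F(x)G(y)]$, so that $q_x=f(x)v_x$. Since $\int_y^\infty|v_x|^2dy'=G/(1-FG)$, we have
\begin{equation}
M_xv_x=\frac{|f|^2\,h\,G}{(1-FG)^2}=-\partial_xv_x .
\end{equation}
Thus $T_xv_x=v_\infty=h$, and $K_x=f(x)h$. To prove necessity, suppose that $\tilde q$ gives the same $K$. Then $q_x=T_x^{-1}K_x$ and $\tilde q_x=\tilde T_x^{-1}K_x$. Both inverses are uniformly bounded, so for some constant $C$,
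\[
\|\tilde q_x\|+\|q_x\|\le C\|K_x\|,\qquad \|\tilde q_x-q_x\|\le C\|K_x\|\,\|\tilde T_x-T_x\| .
\]
Equation~\ref{eq:duhamel} now gives $\|\tilde T_x-T_x\|\le C^2\int_x^\infty\|K_{x'}\|^2\|\tilde T_{x'}-T_{x'}\|\,dx'$. Gr\"onwall's inequality forces $\tilde T_x=T_x$, and hence $\tilde q=q$ almost everywhere.

A waveguide cannot produce an arbitrary function of two variables, so it remains to show that Eq.~\ref{eq:design} yields a coupling of this form. Pump 1 occupies $0<y<1$ and pump 2 occupies $0<x<1$, so $q$ vanishes outside the unit square. Define $\Gamma_{jl}(\sigma)=\int_0^{\sigma L/2}\gamma_{jl}W_l\,dz$. A slice of pump 1 or of the signal that reaches a point $(x,y)$ of the square has been inside pump 1 since $\sigma=0$, and inside pump 2 since $\sigma=y$. The same holds for pump 2 and the idler with the roles exchanged. The Kerr phases are therefore
\begin{equation}
\varphi_j=\Gamma_{j1}(x+y)+\Gamma_{j2}(x+y)-
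\begin{cases}\Gamma_{j2}(y),&j=1,s,\\ \Gamma_{j1}(x),&j=2,i.\end{cases}
\end{equation}
They enter $q$ through $\varphi_1+\varphi_2-\varphi_s-\varphi_i$. The mismatch in Eq.~\ref{eq:design} cancels every term that depends on $x+y$, leaving
\begin{equation}
q=i\,e^{i\chi_i(x)+i\chi_s(y)}\,\theta\sec[\theta(x+y-1)],\qquad
\chi_i=\Gamma_{i1}-\Gamma_{21},\quad \chi_s=\Gamma_{s2}-\Gamma_{12}.
\label{eq:qsec}
\end{equation}
Now choose the following functions on $[0,1]$, and set them to zero elsewhere:
\begin{equation}
f(x)=i\,e^{i\chi_i(x)}\sqrt{\theta\cos\theta}\,\sec\theta x,\qquad
h(y)=e^{i\chi_s(y)}\sqrt{\theta\cos\theta}\,\sec\theta y .
\label{eq:modes}
\end{equation}
Then $F(x)=\sin\theta-\cos\theta\tan\theta x$, and $G$ is the same function of $y$. The addition formulas give
\begin{equation}
\begin{aligned}
1-FG&=\cos\theta\,\big[\cos\theta\,(1-\tan\theta x\tan\theta y)+\sin\theta\,(\tan\theta x+\tan\theta y)\big]\\
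&=\frac{\cos\theta\,\cos[\theta(x+y-1)]}{\cos\theta x\,\cos\theta y}.
\end{aligned}
\end{equation}
So $fh/(1-FG)$ is exactly Eq.~\ref{eq:qsec}. It follows that $K=fh$, with the single singular value $\|f\|\|h\|=\sin\theta$. Inserting this in Eq.~\ref{eq:state} proves Eq.~\ref{eq:main}.

Without any filter, the lossless source thus has
\begin{equation}
P=1,\qquad g^{(2)}_{ss}(0)=2,\qquad \eta_P=1,\qquad p_1=\tfrac14\sin^22\theta .
\end{equation}
At $\theta=\pi/4$ it reaches $p_1=1/4$, with a nonlinearity only $\sqrt2$ times larger at the facets than at the center. The mean pair number $\tan^2\theta$ can take any value, although each taper is exact for one setting of the pump powers. The abrupt ends that limited Ref.~\cite{Spring2013} do no harm, because the overlap of the pumps shrinks to zero there.

The second pump is necessary: no single pump in a finite guide gives $P=1$, whatever its shape and whatever the profiles $\gamma(z)$ and $\Delta k(z)$. To see this, note that by Eq.~\ref{eq:rankone} the set where $q\ne0$ must be a product $A\times B$, up to a null set. It lies in the strip $0\le x+y\le2$, so $A$ and $B$ have finite essential suprema $x_*$ and $y_*$. For any $\epsilon>0$, its part with $x+y>x_*+y_*-\epsilon$ has positive area and diameter at most $\sqrt2\epsilon$. For a single pump, however, $|q|\propto|\gamma(z)||E(0,t-k_p'z)|^2$, so the entire pulse contributes at every $z$ where $\gamma\neq0$. The pulse would then have duration $O(\epsilon)$ for every $\epsilon$, which is impossible. The same proof covers down-conversion with any poling pattern. It complements the first-order result that only Gaussian pump and phasematching functions give exact factorability~\cite{Quesada2018}.

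The depth of the taper is also necessary. For velocity-matched pumps of any shapes and durations, $|q|=g(x+y)|\alpha(x)\beta(y)|$ with $g\propto|\gamma|$. Equation~\ref{eq:rankone} requires, for almost all $x,x'\in A$ and $y,y'\in B$,
\begin{equation}
\frac{g(x+y)\,g(x'+y')}{g(x+y')\,g(x'+y)}
=\frac{[1-F(x)G(y')]\,[1-F(x')G(y)]}{[1-F(x)G(y)]\,[1-F(x')G(y')]} .
\end{equation}
Let $x,y$ approach the lower ends of $A,B$, and let $x',y'$ approach the upper ends. The right side tends to $1/(1-\lambda_1^2)$. Producing the state in Eq.~\ref{eq:main} therefore requires $|\gamma|_{\max}/|\gamma|_{\min}\ge\sec\theta$ over the interaction region. This excludes a uniform guide, and the secant taper attains the bound.

\section{Fabrication tolerance and loss}
\label{sec:tol}
A real device will have a coupling $\tilde q$ that differs from the design by some $\varepsilon=\|\tilde q-q\|_2$. This covers errors in the taper, in $\Delta k$, and in the pump shapes, powers and timing. Write $\tilde K_x-K_x=\tilde T_x(\tilde q_x-q_x)+(\tilde T_x-T_x)q_x$. Equation~\ref{eq:duhamel} and the Cauchy--Schwarz inequality give $\|\tilde T_x-T_x\|\le\varepsilon(2\sqrt u+\varepsilon)$, and so
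\begin{equation}
\frac{\|\tilde K-K\|_2}{\|K\|_2}\le d\equiv\frac{\varepsilon\,(1+2u+\varepsilon\sqrt u)}{\sin\theta},\qquad u=-2\ln\cos\theta .
\end{equation}
Suppose that $d^2\le1/2$. The normalized one-pair state then has squared overlap at least $1-d^2$ with the ideal product state. Projecting its signal onto the ideal mode leaves an idler vector $|\psi\rangle$ of norm at most one, with weight at least $1-d^2$ in the ideal idler mode. The heralded state satisfies $\rho\ge|\psi\rangle\langle\psi|$, and any two such vectors have overlap of modulus at least $1-2d^2$. The purity, and the Hong--Ou--Mandel visibility between two independently imperfect sources, thus obey
\begin{equation}
P\ge(1-d^2)^2,\qquad V=\mathrm{Tr}\,\rho\rho'\ge(1-2d^2)^2 .
\label{eq:robust}
\end{equation}
At $\theta=\pi/4$, any error with $\varepsilon/\|q\|_2\le1\%$ leaves $P>0.998$ and $V>0.996$.

Following Ref.~\cite{Spring2013}, consider a birefringence that drifts linearly by $\delta(\Delta n)$ along the guide and acts through $\Delta k$. By Eq.~\ref{eq:match} it adds a phase $\zeta(x+y)^2/8$ to $q$, where $\zeta=(\omega_1-\omega_i)L\,\delta(\Delta n)/c$. Terms in $x$ or $y$ alone do not affect the purity, and can be canceled by chirping the pumps. The remainder is $\zeta(x-\frac12)(y-\frac12)/4$, which gives $\varepsilon\le|\zeta|\,\theta\sec\theta/48$. Take the illustrative guide of Section~2 with $\delta(\Delta n)=3\cdot10^{-6}$, the upper estimate for the guide of Ref.~\cite{Spring2013}. Then $\zeta<0.17$, and $P>0.9996$ at $\theta=\pi/4$.

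The pulse edges need not be perfectly sharp. Rounding them over a fraction $r$ of the pulse changes $q$ by a bounded amount on an area $O(r)$, and changes its phase by $O(r)$ elsewhere. Equation~\ref{eq:robust} then gives $1-P=O(r)$. This bound does not cover dispersion of the signal and idler, which lies outside Eq.~\ref{eq:model} and will matter most at these edges.

Linear loss of the pumps is compensated exactly by using the local powers $W_l(z)$ in Eq.~\ref{eq:design}. For signal and idler power attenuation coefficients $\alpha_s,\alpha_i$, set $\mu_j=\alpha_jL/4$ and $\mu=\mu_s+\mu_i$. With $\sigma=2z/L$, define the Schr\"odinger-picture operator
\begin{equation}
D(\sigma)=\exp\!\Big[-\!\int(\mu_s\sigma-\mu y)\,a^\dg(y)a(y)\,dy-\!\int(\mu_i\sigma-\mu x)\,b^\dg(x)b(x)\,dx\Big].
\end{equation}
It commutes with the interaction at position $\sigma$, which creates and destroys pairs only with $x+y=\sigma$. Its derivative supplies the damping that applies when no photon is lost. That branch of the output is therefore $D(2)|\Psi\rangle$, whose amplitude $e^{-\mu(2-x-y)}f(x)h(y)$ still has rank one. Impurity can thus enter only through multipair events in which a photon is lost. Loss also lowers $\eta_P$, as in any source.

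\section{Conclusion}
We have shown that a finite, single-pass waveguide can emit photon pairs into exactly one pair of modes at any chosen gain. Two flat-top pumps and a secant taper of contrast $\sqrt2$ give $P=1$ at the maximal single-pair probability of $25\%$, where ideal single-pass factorable designs give $P<0.991$. Time ordering and Kerr phase modulation therefore impose no trade-off between purity and brightness. Within the model, a second pump is required, and no shallower taper suffices for velocity-matched pumps.

These are statements about the coupled-mode model, and they do not establish a measured purity or efficiency above those of existing chips. A device will need a family of cross-sections that varies $\gamma$ while controlling the group birefringence and dispersion. Its Raman noise, residual dispersion and coupling loss must also be assessed. If these can be kept small, such a source would supply pure photons for multiplexing, as well as twin beams in a single pair of temporal modes for heralding larger Fock states.

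\end{document}
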